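\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\hL}{\widehat{\mathbb{L}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fI}{\mathscr{I}}
\newcommand{\fD}{\mathscr{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\toas}{\overset{a.s.}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textsc{Step #1.}\ }
\newcommand{\assumption}[1]{\par\vspace*{2mm}\noindent\textbf{Assumption #1:}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
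\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Edgeworth expansion for profiles]
{A short proof of the Edgeworth expansion for profiles of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the almost sure Edgeworth expansion of Kabluchko,
Marynych and Sulzbach [\emph{Ann.\ Appl.\ Probab.}\ 27(6): 3478--3524, 2017].
Both their general theorem and its application to one-split branching random
walks, which covers binary search trees, random recursive trees and
plane-oriented recursive trees, are proved under the original assumptions.
The argument stays in discrete time. The normalized Laplace transform of the
profile is written as a partial sum of a Dirichlet series, and a single bound on
this series gives its convergence, the speed of convergence, and the decay away
from the real axis. That the limit has no real zeros follows from the
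Cauchy--Schwarz inequality. This last step also answers a question of Kammerer
on depth-weighted trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
This paper is concerned with the profile $k\mapsto\bL_n(k)$ of a growing random
tree, where $\bL_n(k)$ counts the nodes at depth $k$ after $n$ steps. Kabluchko,
Marynych and Sulzbach~\cite{KMS} found a complete almost sure expansion of
$\bL_n$ in powers of $(\log n)^{-1/2}$, from which they derived limit theorems
for the mode, the width and the occupation numbers. Their main result has two
parts:
\begin{enumerate}
\item an expansion for any sequence of functions $\bL_n:\Z\to\R$ whose Laplace
transforms satisfy four analytic conditions \cite[Theorem~2.1]{KMS};
\item the expansion for the one-split branching random walk (BRW), obtained by
verifying these conditions \cite[Theorems~3.4 and~3.11]{KMS}.
\end{enumerate}
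We reprove both parts. All references to~\cite{KMS} use the numbering of the
extended version.

The study of profiles through Laplace transforms and martingales goes back to
Uchiyama~\cite{Uch} and Biggins~\cite{Big} for BRWs, and to
Jabbour-Hattab~\cite{Jab} and Chauvin et al.~\cite{CDJ,CKMR} for binary search
trees. Expansions related to~(1) are due to Gr\"ubel and Kabluchko~\cite{GK} and
to F\'eray, M\'eliot and Nikeghbali~\cite{FMN}. In~\cite{KMS}, part~(2) is proved
by embedding the model in a continuous-time BRW. One then needs a quantitative
continuous-time form of Biggins' uniform convergence theorem, a second estimate
of this kind away from the real axis, and asymptotics of the split times. Real
zeros of the limit are excluded by a fixed-point equation and a theorem of Biggins
and Grey~\cite{BG}. Related models have since been treated in discrete time by
S\'enizergues~\cite{Sen}, by Kammerer, Kortchemski and
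S\'enizergues~\cite{KKS}, and by Kammerer~\cite{Kam}. The papers~\cite{Sen,Kam}
quote part~(1) and verify its hypotheses through moment bounds for complex
martingales. Zeros are excluded in~\cite{Sen,KKS} by self-similarity, and
in~\cite{Kam}, where self-similarity fails, their absence is left open.

The proof given here rests on three observations.
\begin{itemize}
\item Part~(1) needs only Taylor's formula in the small parameter, applied under
the Fourier integral. This is Laplace's method in its textbook form;
see~\cite{Olv}. No estimates of Bell polynomials are required.
\item In part~(2), the normalized Laplace transform $W_n(z)$ is a partial sum of
a Dirichlet series, evaluated at a point $\varphi(z)$. We show that the partial
sums are bounded at one real point $b$. Summation by parts, as in~\cite{HR}, then
gives convergence where $\Re\varphi(z)>b$ and the required growth bound
elsewhere.
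\item The absence of real zeros is a deterministic consequence of the speed of
convergence, because the Laplace transform of a non-negative function is
log-convex.
\end{itemize}
The only probabilistic limit theorems used are the convergence theorem for
non-negative supermartingales and the Marcinkiewicz--Zygmund strong law. In
particular, no result of~\cite{KMS} or~\cite{Big} is used.

Several ingredients of the bound on the Dirichlet series are borrowed. The
identity~\eqref{eq:mean} is the one behind the martingale of~\cite{Jab}, and the
choice of a moment $p>1$ with $\varphi(p\beta)<p\varphi(\beta)$ is that
of~\cite{Big}. We get uniformity in $z$ from a norm rather than from Cauchy's
formula, as Janson~\cite{Jan} did with a Sobolev norm. A common treatment of the
convergent and divergent regimes appears, by a different method,
in~\cite[Lemma~37]{Sen}. We have not found the Dirichlet series formulation or
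the convexity argument in earlier work on profiles.

Section~\ref{subsec:BST} illustrates the result for binary search trees.
Sections~\ref{sec:general} and~\ref{sec:trees} contain the statements of
parts~(1) and~(2), and Sections~\ref{sec:proof_general}
and~\ref{sec:proof_trees} contain their proofs. For the consequences concerning
mode, width and occupation numbers we refer to~\cite{KMS}.

\subsection{Results for binary search trees}\label{subsec:BST}
A binary search tree grows from one external node. In each step a uniformly
chosen external node becomes internal and receives two external children. Let
$\bL_n(k)$ be the number of external nodes at depth $k$ after $n$ steps, and let
$x=(k-2\log n)/\sqrt{2\log n}$. The case $\beta=0$ of
Theorem~\ref{theo:one_split} says that for every $r\in\N_0$, almost surely and
uniformly in $k\in\Z$,
$$
\frac{\bL_n(k)}{n}=\frac{\eee^{-x^2/2}}{\sqrt{4\pi\log n}}
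\sum_{j=0}^r\frac{G_j(x;0)}{(\log n)^{j/2}}+o\bigl((\log n)^{-\frac{r+1}2}\bigr).
$$
The $G_j$ are random polynomials, the first two being
$$
G_0(x;0)=1,\qquad
G_1(x;0)=\frac1{\sqrt2}\Bigl(W_\infty'(0)x+\frac{x^3-3x}{6}\Bigr),
$$
where $W_\infty(z)=\lim_{n\to\infty}n^{1-2\eee^z}\sum_k\bL_n(k)\eee^{zk}$ for $z$
near $0$. Other values of $\beta$ describe the profile near depth
$2\eee^\beta\log n$.

\section{The general Edgeworth expansion}\label{sec:general}

\subsection{Assumptions on the profiles}
For $f:\Z\to\R$ we write $\widehat f(z)=\sum_{k\in\Z}f(k)\eee^{zk}$. Constants in
$O$-terms may be random, but they are a.s.\ finite and do not depend on $n$.

Let $\bL_1,\bL_2,\ldots$ be random functions from $\Z$ to $\R$ on one probability
space. We are given an open interval $I=(\beta_-,\beta_+)$ containing $0$, a real
sequence $w_n\to+\infty$, an open connected set
$\fD\subset\{z\in\C\colon\Re z\in I\}$ with $\fD\cap\R=I$, and a deterministic
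analytic function $\varphi$ on $\fD$ which is real on $I$ and satisfies
$\varphi''>0$ there. Put
$$
W_n(z)=\eee^{-\varphi(z)w_n}\hL_n(z),\qquad z\in\fD.
$$
The following four conditions are those of~\cite{KMS}.

\assumption{A1} $\sum_k|\bL_n(k)|\eee^{\beta k}<\infty$ a.s.\ for all $n\in\N$ and
$\beta\in I$.

\assumption{A2} Almost surely, $W_n$ converges locally uniformly on $\fD$ to an
analytic function $W_\infty$ which has no zeros in $I$.

\assumption{A3} $\sup_{z\in K}|W_n(z)-W_\infty(z)|=O(w_n^{-r})$ a.s.\ for all
compact $K\subset\fD$ and all $r\in\N$.

\assumption{A4} For all compact $K\subset I$, all $a\in(0,\pi)$ and all
$r\in\N_0$,
$$
\sup_{\beta\in K}\ \eee^{-\varphi(\beta)w_n}\int_a^\pi|\hL_n(\beta+iu)|\,\dd u
=o(w_n^{-r})\quad\text{a.s.}
$$

\subsection{Statement of the general Edgeworth expansion}
For $\beta\in I$ and $j\in\N$ let
$$
\mu(\beta)=\varphi'(\beta),\qquad \sigma(\beta)=\sqrt{\varphi''(\beta)},\qquad
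\chi_j(\beta)=(\log W_\infty)^{(j)}(\beta),
$$
and define differential operators in the variable $x$ by
\begin{equation}\label{eq:D}
D_j=P_j\Bigl(\frac1{\sigma(\beta)}\frac{\dd}{\dd x}\Bigr),\qquad
P_j(y)=\frac{\varphi^{(j+2)}(\beta)}{(j+1)(j+2)}\,y^{j+2}+\chi_j(\beta)\,y^j.
\end{equation}
The Bell polynomials $B_j$ are determined by
\begin{equation}\label{eq:bell}
\exp\Bigl\{\sum_{j\ge1}\frac{t^j}{j!}y_j\Bigr\}
=\sum_{j\ge0}\frac{t^j}{j!}B_j(y_1,\ldots,y_j).
\end{equation}
Since $D_j$ has order at most $3j$, the formula
\begin{equation}\label{eq:G}
G_j(x;\beta)=\frac{(-1)^j}{j!}\,\eee^{x^2/2}B_j(D_1,\ldots,D_j)\,\eee^{-x^2/2},
\qquad j\in\N_0,
\end{equation}
defines a polynomial in $x$ of degree at most $3j$.

\begin{theorem}[{\cite[Theorem~2.1]{KMS}}]\label{theo:general}
Suppose that Assumptions A1--A4 hold, and put
$x_n(k)=(k-\mu(\beta)w_n)/(\sigma(\beta)\sqrt{w_n})$. For every $r\in\N_0$ and
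every compact $K\subset I$,
$$
w_n^{\frac{r+1}2}\sup_{k\in\Z}\sup_{\beta\in K}
\Biggl|\eee^{\beta k-\varphi(\beta)w_n}\bL_n(k)
-\frac{W_\infty(\beta)\eee^{-\frac12x_n^2(k)}}{\sigma(\beta)\sqrt{2\pi w_n}}
\sum_{j=0}^r\frac{G_j(x_n(k);\beta)}{w_n^{j/2}}\Biggr|\toas0.
$$
\end{theorem}

\section{Edgeworth expansions for random trees}\label{sec:trees}

\subsection{One-split branching random walk}
Let $\zeta$ be a point process on $\Z$ with $N<\infty$ points. We identify it
with the function $k\mapsto\zeta(\{k\})$. The one-split BRW starts with one
particle at $0$. To pass from time $n$ to time $n+1$, choose a particle uniformly
at random, call its position $X_n$, and replace it by a copy $\zeta_{n+1}$ of
$\zeta$ shifted by $X_n$. The copy is independent of $X_n$ and of the past. Let
$\bL_n(k)$ be the number of particles at site $k$ at time $n$, and let
$S_n=\hL_n(0)$ be their total number. Put
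$$
\nu_k=\E\zeta(k),\qquad m(z)=\sum_{k\in\Z}\nu_k\eee^{zk}-1.
$$

\assumption{B1} $\nu_k>0$ for some $k\neq0$.

\assumption{B2} $N\ge1$ a.s., and $\P[N=1]<1$.

\assumption{B3} $m$ is finite on an open interval $\fI$ containing $0$.

\vspace*{2mm}
Thus $m(0)=\E N-1>0$, and $\varphi(z):=m(z)/m(0)$ is analytic for $\Re z\in\fI$,
with $\varphi''>0$ on $\fI$. Since $|m(z)|\le m(\Re z)+2$, the function $\varphi$
is bounded when $\Re z$ ranges over a compact subset of $\fI$. The function
$\varphi(\beta)-\beta\varphi'(\beta)$ equals $1$ at $0$ and has derivative
$-\beta\varphi''(\beta)$. Hence
$$
I=(\beta_-,\beta_+):=\{\beta\in\fI\colon\beta\varphi'(\beta)<\varphi(\beta)\}
$$
is an open interval containing $0$.

\assumption{B4} There is no integer $d\ge2$ such that $\nu_k=0$ for all
$k\notin d\Z$.

\assumption{B5} For each $\beta\in I$ there is $\gamma=\gamma(\beta)>1$ with
$\E[\widehat\zeta(\beta)^\gamma]<\infty$.

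\vspace*{2mm}
For this model we take $w_n=\log n$, so that $W_n(z)=n^{-\varphi(z)}\hL_n(z)$.

\begin{theorem}[{cf.\ \cite[Theorem~3.4]{KMS}}]\label{theo:W}
Suppose that Assumptions B1--B3 and B5 hold. There are a deterministic open
connected set $\fD\subset\{z\colon\Re z\in I\}$ containing $I$ and a random
analytic function $W_\infty$ on $\fD$ such that, for every compact $K\subset\fD$
and some $\eps=\eps(K)>0$,
$$
\sup_{z\in K}|W_n(z)-W_\infty(z)|=O(n^{-\eps})\quad\text{a.s.}
$$
Almost surely, $W_\infty(\beta)>0$ for all $\beta\in I$.
\end{theorem}

\subsection{Edgeworth expansion for one-split BRW}

\begin{theorem}[{\cite[Theorem~3.11]{KMS}}]\label{theo:one_split}
Under Assumptions B1--B5, the profiles of the one-split BRW satisfy Assumptions
A1--A4 with $w_n=\log n$. Consequently, with $x_n(k)$ and $G_j$ as in
Section~\ref{sec:general}, for every $r\in\N_0$ and every compact $K\subset I$,
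$$
(\log n)^{\frac{r+1}2}\sup_{k\in\Z}\sup_{\beta\in K}
\Biggl|\frac{\eee^{\beta k}\bL_n(k)}{n^{\varphi(\beta)}}
-\frac{W_\infty(\beta)\eee^{-\frac12x_n^2(k)}}{\sigma(\beta)\sqrt{2\pi\log n}}
\sum_{j=0}^r\frac{G_j(x_n(k);\beta)}{(\log n)^{j/2}}\Biggr|\toas0.
$$
\end{theorem}

\subsection{Random trees and one-split BRWs}
As explained in \cite[Section~3.2]{KMS}, the usual tree profiles come from the
following deterministic clusters, all of which satisfy Assumptions B1--B5.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Profile & $\zeta$ & $\varphi(z)$\\ \hline
binary search tree (external) & $2\delta_1$ & $2\eee^z-1$\\
random recursive tree & $\delta_0+\delta_1$ & $\eee^z$\\
$d$-ary recursive tree (external) & $d\delta_1$ & $(d\eee^z-1)/(d-1)$\\
$d$-oriented tree (external) & $d\delta_0+\delta_1$ & $(\eee^z+d-1)/d$
\end{tabular}
\end{center}
Here $d\ge2$, and $2$-oriented trees are the plane-oriented recursive trees. In
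the last row the initial particle sits at $1$. This multiplies $W_n$ and
$W_\infty$ by $\eee^z$ and preserves Assumptions A1--A4.

\section{Proof of the general Edgeworth expansion}\label{sec:proof_general}

Fix $r$ and $K$. Choose deterministic $a\in(0,\pi)$ and $c>0$ such that the
compact set $K_a=\{\beta+iu\colon\beta\in K,\ |u|\le a\}$ lies in $\fD$ and
$\Re\varphi''\ge2c$ on $K_a$. For $\beta\in K$ and $|u|\le a$, Taylor's formula
gives
$$
\varphi(\beta+iu)-\varphi(\beta)-iu\mu(\beta)=-u^2q(u),\qquad
q(u):=\int_0^1(1-v)\varphi''(\beta+ivu)\,\dd v,
$$
and $\Re q(u)\ge c$. We abbreviate $h=w_n^{-1/2}$, $\sigma=\sigma(\beta)$ and
$x=x_n(k)$. All estimates below hold a.s., uniformly in $\beta\in K$ and
$k\in\Z$.

\step{1} By Assumption A1 and Fourier inversion,
$$
\eee^{\beta k-\varphi(\beta)w_n}\bL_n(k)
=\frac1{2\pi}\int_{-\pi}^{\pi}\eee^{-iuk-\varphi(\beta)w_n}\hL_n(\beta+iu)\,\dd u.
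$$
As $|\hL_n(\beta+iu)|$ is even in $u$, Assumption A4 shows that the range $|u|>a$
contributes $O(h^{r+2})$. For $|u|\le a$ the integrand equals
$\eee^{-iu\sigma x/h}\eee^{-u^2q(u)/h^2}W_n(\beta+iu)$. Both exponentials have
modulus at most $1$, so by Assumption A3 we may replace $W_n$ by $W_\infty$ at a
cost $O(h^{r+2})$. Substituting $u=hs$, we obtain
\begin{equation}\label{eq:inversion}
\eee^{\beta k-\varphi(\beta)w_n}\bL_n(k)
=\frac h{2\pi}\int_{|s|\le a/h}\eee^{-is\sigma x}\,\Psi(h,s)\,\dd s+O(h^{r+2}),
\end{equation}
where $\Psi(t,s):=\eee^{-s^2q(ts)}W_\infty(\beta+its)$.

\step{2} Every derivative of $q(u)$ and of $W_\infty(\beta+iu)$ is bounded for
$\beta\in K$, $|u|\le a$. A differentiation of $\Psi$ in $t$ therefore produces
at most three further powers of $s$, so that
$$
|\partial_t^j\Psi(t,s)|\le C_j(1+|s|)^{3j}\eee^{-cs^2},\qquad |ts|\le a.
$$
Put $\Psi_j(s)=\partial_t^j\Psi(0,s)/j!$. For $|s|\le a/h$, Taylor's formula in
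$t$ on $[0,h]$ yields
$$
\Bigl|\Psi(h,s)-\sum_{j=0}^rh^j\Psi_j(s)\Bigr|
\le C_{r+1}h^{r+1}(1+|s|)^{3r+3}\eee^{-cs^2}.
$$
The integral of $|\Psi_j|$ over $|s|>a/h$ is smaller than any power of $h$.
Hence~\eqref{eq:inversion} becomes
\begin{equation}\label{eq:expansion}
\eee^{\beta k-\varphi(\beta)w_n}\bL_n(k)
=\sum_{j=0}^r\frac{h^{j+1}}{2\pi}\int_\R\eee^{-is\sigma x}\Psi_j(s)\,\dd s
+O(h^{r+2}).
\end{equation}

\step{3} It remains to compute the integrals. For fixed $\beta,s$ and small $t$,
the power series of $\varphi$ and $\log W_\infty$ at $\beta$ give
$$
\Psi(t,s)=W_\infty(\beta)\eee^{-\sigma^2s^2/2}
\exp\Bigl\{\sum_{j\ge1}\frac{t^j}{j!}P_j(is)\Bigr\},
$$
with $P_j$ as in~\eqref{eq:D}. By~\eqref{eq:bell},
$$
\Psi_j(s)=\frac{W_\infty(\beta)}{j!}\,\eee^{-\sigma^2s^2/2}
B_j(P_1(is),\ldots,P_j(is)).
$$
Multiplication by $is$ under the integral in~\eqref{eq:expansion} amounts to
applying $-\sigma^{-1}\dd/\dd x$. Moreover, $P_l(-y)=(-1)^lP_l(y)$, and replacing
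each $y_l$ by $(-1)^ly_l$ multiplies $B_j$ by $(-1)^j$. Therefore
$$
\frac1{2\pi}\int_\R\eee^{-is\sigma x}\Psi_j(s)\,\dd s
=W_\infty(\beta)\frac{(-1)^j}{j!}B_j(D_1,\ldots,D_j)
\frac{\eee^{-x^2/2}}{\sigma\sqrt{2\pi}}.
$$
In view of~\eqref{eq:G} and~\eqref{eq:expansion}, this proves
Theorem~\ref{theo:general}. \qed

\section{Proofs for random trees}\label{sec:proof_trees}

\subsection{A Dirichlet series}
Throughout this subsection, Assumptions B1--B3 and B5 are in force. For
$\Re z\in\fI$ put
$$
R_1(z)=\hL_1(z),\qquad
R_{n+1}(z)=\hL_{n+1}(z)-\Bigl(1+\frac1n\Bigr)^{\varphi(z)}\hL_n(z),\quad n\in\N.
$$
Then $W_{n+1}(z)-W_n(z)=R_{n+1}(z)(n+1)^{-\varphi(z)}$, and so
\begin{equation}\label{eq:dirichlet}
W_n(z)=\sum_{j=1}^nR_j(z)\,j^{-\varphi(z)}.
\end{equation}
The next proposition contains all the probabilistic work.

\begin{proposition}\label{prop:key}
For every $\beta_0\in I$ there are a compact interval $J\subset I$ with $\beta_0$
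in its interior and a real number $b<\min_J\varphi$, both deterministic, such
that the sums $A_n(z):=\sum_{j=1}^nR_j(z)j^{-b}$ satisfy
$$
\sup_{n\in\N}\ \sup_{\Re z\in J}|A_n(z)|<\infty\quad\text{a.s.}
$$
\end{proposition}

We use a special case of the Robbins--Siegmund lemma~\cite{RS}.

\begin{lemma}\label{lem:RS}
Let $(V_n)_{n\ge0}$ and $(c_n)_{n\ge0}$ be non-negative and adapted to a
filtration $(\cF_n)$. If $V_0=0$, $\E[V_{n+1}|\cF_n]\le V_n+c_n$ and
$\sum_nc_n<\infty$ a.s., then $\sup_nV_n<\infty$ a.s.
\end{lemma}
\begin{proof}
For $\ell\in\N$ let $T=\inf\{n\colon c_0+\ldots+c_n>\ell\}$. The process
$\ell+V_{n\wedge T}-\sum_{j<n\wedge T}c_j$ is a non-negative supermartingale, so
it is a.s.\ bounded. Almost surely, $T=\infty$ for some $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\cF_n$ be generated by the first $n$ steps, and let
$$
\eta_{n+1}=\bL_{n+1}-\bL_n,\qquad
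\Delta_{n+1}(k)=\eta_{n+1}(k)-\E[\eta_{n+1}(k)|\cF_n].
$$
Thus $\eta_{n+1}$ is $\zeta_{n+1}-\delta_0$ shifted by $X_n$. Given $\cF_n$, the
law of $X_n$ is $\bL_n/S_n$. It follows that, for $\Re z\in\fI$,
\begin{equation}\label{eq:mean}
\hL_{n+1}(z)-\widehat\Delta_{n+1}(z)=\E[\hL_{n+1}(z)|\cF_n]
=\Bigl(1+\frac{m(z)}{S_n}\Bigr)\hL_n(z).
\end{equation}

\step{1} \emph{Growth on the real axis.}
By Assumption B5 at $0$, we have $\E N^\gamma<\infty$ for some $\gamma\in(1,2)$.
The Marcinkiewicz--Zygmund strong law \cite[Section~2.5]{Dur} states that the sum
of $n$ i.i.d.\ centered variables with a finite moment of such an order $\gamma$
is $o(n^{1/\gamma})$ a.s. Since $S_n-1$ is a sum of $n$ independent copies of
$N-1$, we get $S_n=m(0)n+o(n^{1/\gamma})$. With $\delta=1-1/\gamma$, this gives
\begin{equation}\label{eq:S}
\frac1{S_n}=\frac1{m(0)n}+O(n^{-1-\delta})\quad\text{a.s.}
\end{equation}
Let $\beta\in\fI$. By~\eqref{eq:mean} and $1+y\le\eee^y$, the process
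$\hL_n(\beta)\exp\{-m(\beta)\sum_{j<n}1/S_j\}$ is a non-negative supermartingale,
hence a.s.\ bounded. Together with~\eqref{eq:S}, this shows that
\begin{equation}\label{eq:growth}
\hL_n(\beta)=O(n^{\varphi(\beta)})\quad\text{a.s., for each }\beta\in\fI.
\end{equation}

\step{2} \emph{Choice of $b$ and $J$.}
If $\beta'\le\beta\le\beta''$, then
$\widehat\zeta(\beta)\le\widehat\zeta(\beta')+\widehat\zeta(\beta'')$. So by
Assumption B5, $\E[\widehat\zeta(\beta)^p]<\infty$ whenever $(\beta,p)$ is close
to $(\beta_0,1)$. The derivative of $p\mapsto\varphi(p\beta_0)/p$ at $p=1$ is
$\beta_0\varphi'(\beta_0)-\varphi(\beta_0)<0$. We can therefore choose
$p\in(1,\gamma]$ close to $1$, and then $b$ slightly below $\varphi(\beta_0)$,
such that
\begin{equation}\label{eq:choice}
\E[\widehat\zeta(\beta)^p]<\infty,\qquad p\beta\in\fI,\qquad
\max\Bigl\{\frac{\varphi(p\beta)}p,\ \varphi(\beta)-\delta\Bigr\}<b<\varphi(\beta)
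\end{equation}
holds for $\beta=\beta_0$ and, by continuity, for all $\beta$ in an interval
$[\beta_1,\beta_2]\subset I$ with $\beta_1<\beta_0<\beta_2$. Let
$J\subset(\beta_1,\beta_2)$ be a compact interval with $\beta_0$ in its interior.

\step{3} \emph{The martingale part.}
Fix $\beta\in\{\beta_1,\beta_2\}$ and put
$$
M_n(k)=\sum_{j=1}^nj^{-b}\Delta_j(k),\qquad
V_n=\sum_{k\in\Z}\eee^{p\beta k}|M_n(k)|^p.
$$
The derivative of $|y|^p$ is H\"older continuous with exponent $p-1$ and constant
$2p$. Integration gives the familiar bound (cf.~\cite{vBE})
$$
|y+v|^p\le|y|^p+p\sgn(y)|y|^{p-1}v+2|v|^p,\qquad y,v\in\R.
$$
Apply it with $y=M_n(k)$ and $v=(n+1)^{-b}\Delta_{n+1}(k)$, and condition on
$\cF_n$. The linear term disappears, and
$\E[|\Delta_{n+1}(k)|^p|\cF_n]\le2^p\E[|\eta_{n+1}(k)|^p|\cF_n]$. Furthermore,
$$
\sum_k\eee^{p\beta k}|\eta_{n+1}(k)|^p
\le\Bigl(\sum_k\eee^{\beta k}|\eta_{n+1}(k)|\Bigr)^p
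\le\eee^{p\beta X_n}\bigl(\widehat\zeta_{n+1}(\beta)+1\bigr)^p.
$$
Summing over $k$, we find
$$
\E[V_{n+1}|\cF_n]\le V_n+2^{p+1}\,\E\bigl[(\widehat\zeta(\beta)+1)^p\bigr]\,
(n+1)^{-pb}\,\frac{\hL_n(p\beta)}{S_n}.
$$
By~\eqref{eq:S} and~\eqref{eq:growth}, the last term is
$O(n^{\varphi(p\beta)-pb-1})$ a.s., which is summable by~\eqref{eq:choice}.
Lemma~\ref{lem:RS} shows that $V_n$ is a.s.\ bounded. Using both values of
$\beta$, we get an a.s.\ finite $C$ with
$$
|M_n(k)|\le C\min\{\eee^{-\beta_1k},\eee^{-\beta_2k}\},\qquad n\in\N,\ k\in\Z.
$$
Comparison with two geometric series shows that
$\widehat M_n(z)=\sum_{j=1}^nj^{-b}\widehat\Delta_j(z)$ is a.s.\ bounded,
uniformly in $n\in\N$ and $\Re z\in J$.

\step{4} \emph{The remainder.}
We have $R_1(z)-\widehat\Delta_1(z)=1+m(z)$, which is bounded for $\Re z\in J$.
For $n\ge1$, formula~\eqref{eq:mean} gives
$$
R_{n+1}(z)-\widehat\Delta_{n+1}(z)
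=\Bigl(1+\frac{m(z)}{S_n}-\Bigl(1+\frac1n\Bigr)^{\varphi(z)}\Bigr)\hL_n(z).
$$
Uniformly in $\Re z\in J$, the first factor is $O(n^{-1-\delta})$
by~\eqref{eq:S}, and the second has modulus at most
$\hL_n(\beta_1)+\hL_n(\beta_2)=O(n^{\varphi(\beta_1)}+n^{\varphi(\beta_2)})$
by~\eqref{eq:growth}. Since $\varphi(\beta_i)-\delta<b$ for $i=1,2$,
$$
\sum_{j=1}^\infty j^{-b}\sup_{\Re z\in J}|R_j(z)-\widehat\Delta_j(z)|<\infty
\quad\text{a.s.}
$$
Together with Step~3, this proves the proposition.
\end{proof}

Keep the notation of Proposition~\ref{prop:key} and write $s=\varphi(z)-b$.
Summation by parts turns~\eqref{eq:dirichlet} into
\begin{equation}\label{eq:abel}
W_n(z)=A_n(z)\,n^{-s}+\sum_{j=1}^{n-1}A_j(z)\bigl(j^{-s}-(j+1)^{-s}\bigr).
\end{equation}
Both $s$ and $A_j(z)$ are bounded on the strip $\Re z\in J$. Hence, a.s.\ and
uniformly on this strip, the first term in~\eqref{eq:abel} is $O(n^{-\Re s})$ and
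the $j$-th summand is $O(j^{-1-\Re s})$.

\subsection{Absence of real zeros}
The following lemma is deterministic.

\begin{lemma}\label{lem:zeros}
Let $\varphi$ be a continuous real function on an open interval $I$, let
$w_n\to+\infty$, and let $f_n:\Z\to[0,\infty)$ satisfy $\widehat f_n<\infty$ on
$I$. Suppose that $W_n=\eee^{-\varphi w_n}\widehat f_n$ converges pointwise on
$I$ to a continuous function $W_\infty$, and that for every zero $\beta$ of
$W_\infty$ there is $\eps>0$ with $W_n(\beta)=O(\eee^{-\eps w_n})$. Then either
$W_\infty=0$ on all of $I$, or $W_\infty>0$ on all of $I$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives
$\widehat f_n(\beta+t)^2\le\widehat f_n(\beta)\widehat f_n(\beta+2t)$, that is,
\begin{equation}\label{eq:CS}
W_n(\beta+t)^2\le W_n(\beta)\,W_n(\beta+2t)\,
\eee^{(\varphi(\beta)-2\varphi(\beta+t)+\varphi(\beta+2t))w_n}.
\end{equation}
Let $\beta$ be a zero of $W_\infty$. For all sufficiently small $|t|$ we have
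$\varphi(\beta)-2\varphi(\beta+t)+\varphi(\beta+2t)<\eps$. The right-hand side
of~\eqref{eq:CS} then tends to $0$, so $W_\infty(\beta+t)=0$. Thus the zero set
of $W_\infty\ge0$ is open as well as closed in $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:W}}
Given $\beta_0\in I$, take $J$ and $b$ from Proposition~\ref{prop:key}. Since
$\varphi(\beta_0)>b$, there are $\eps>0$ and an open disk centered at $\beta_0$
on which $\Re z\in J$ and $\Re s\ge\eps$. By~\eqref{eq:abel}, the analytic
functions $W_n$ converge a.s.\ uniformly on this disk, with error $O(n^{-\eps})$.
Countably many such disks cover $I$, and we let $\fD$ be their union. A compact
subset of $\fD$ is covered by finitely many of them, which proves the first
assertion.

Almost surely, the convergence holds with a polynomial rate on all these disks
at once. On this event, Lemma~\ref{lem:zeros} applies with $f_n=\bL_n$ and
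$w_n=\log n$. By~\eqref{eq:S}, $W_\infty(0)=\lim_nS_n/n=m(0)>0$ a.s. Hence
$W_\infty>0$ on $I$. \qed

\subsection{Proof of Theorem~\ref{theo:one_split}}
Assumption A1 holds because $\bL_n$ has finite support, and Assumptions A2 and A3
follow from Theorem~\ref{theo:W}. By compactness, it suffices to check
Assumption A4 when $K$ is one of the intervals $J$ of
Proposition~\ref{prop:key}. Formula~\eqref{eq:abel} gives
$|W_n(z)|=O(\max\{1,n^{-\Re s}\}\log n)$, that is,
\begin{equation}\label{eq:strip}
|\hL_n(z)|=O\bigl(n^{\max\{\Re\varphi(z),\,b\}}\log n\bigr)
\quad\text{a.s., uniformly in }\Re z\in J.
\end{equation}
For $0<u\le\pi$, the set $\{k\in\Z\colon\cos(ku)=1\}$ is a proper subgroup of
$\Z$. By Assumption B4 it does not contain the support of $(\nu_k)$, and so
$$
\varphi(\beta)-\Re\varphi(\beta+iu)
=\frac1{m(0)}\sum_{k\in\Z}\nu_k\eee^{\beta k}\bigl(1-\cos(ku)\bigr)>0.
$$
Also $\varphi(\beta)>b$ on $J$. By continuity, for each $a\in(0,\pi)$ there is
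$\eps>0$ such that $\max\{\Re\varphi(\beta+iu),b\}\le\varphi(\beta)-\eps$ for all
$(\beta,u)\in J\times[a,\pi]$. By~\eqref{eq:strip},
$$
\sup_{\beta\in J}\ \sup_{a\le u\le\pi}n^{-\varphi(\beta)}|\hL_n(\beta+iu)|
=O(n^{-\eps}\log n)\quad\text{a.s.}
$$
This implies Assumption A4, and the expansion follows from
Theorem~\ref{theo:general}. \qed

\vspace*{2mm}
We close with two further uses of~\eqref{eq:CS}. Neither is needed above.

\begin{remark}
For non-negative profiles, the condition in Assumption A2 that $W_\infty$ has no
zeros in $I$ can be weakened to $W_\infty\not\equiv0$. Indeed, suppose that
$W_\infty(\beta)=0$ and take $t=t_n=w_n^{-1/2}$ in~\eqref{eq:CS}. The last two
factors stay bounded, while $W_n(\beta)=O(t_n^r)$ for all $r$ by Assumption A3.
Using Assumption A3 once more, we get $W_\infty(\beta+t_n)=O(t_n^r)$ for all $r$.
So $\beta$ is a zero of infinite order, and $W_\infty\equiv0$.
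\end{remark}

\begin{remark}[Depth-weighted trees]
Kammerer~\cite{Kam} studies depth-weighted trees whose weights are bounded above
and below and have logarithms that converge in the Ces\`aro sense. He considers
the Laplace transform $\mathcal L_n$ of a non-negative reweighting of the profile
and proves \cite[Lemma~2.2, Proposition~3.4, Lemma~3.7]{Kam} that, a.s.\ and
locally uniformly in $\beta\in(-\infty,1)$,
$$
\mathcal L_n(\beta)=M_n(\beta)\exp\{\eee^\beta{\rm h}_n+c(\beta)+o(1)\},\qquad
M_n(\beta)=M_\infty(\beta)+O(n^{-\eps}).
$$
Here ${\rm h}_n$ lies between two positive multiples of $\log n$ for large $n$,
the random functions $c$ and $M_\infty$ are analytic, $M_\infty(0)>0$, and
$\eps>0$ depends on the compact set. He asks whether the limit can vanish on
$(-\infty,1)$. Given these results, Lemma~\ref{lem:zeros} applies to almost every
outcome with $\varphi(\beta)=\eee^\beta$, $w_n={\rm h}_n$ and
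$W_\infty=\eee^cM_\infty$, and shows that it cannot. Thus the exceptional set
$\mathcal Z$ in \cite[Theorem~1.1]{Kam} is a.s.\ empty.
\end{remark}

\end{document}
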